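\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prb}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dens}{dens}

\title{Distance graphs of optimal size with large chromatic number and arbitrary girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $\xi=\liminf\chi(\R^n)^{1/n}$ be the growth rate of the chromatic number of the space; it is known that $\xi\ge2$. We find how many vertices a distance graph of given girth needs in order to approach this rate. For every $\eps\in(0,1/2)$, all large $n$ and all $k\ge3$ we construct a complete distance graph in $\R^n$ with girth greater than $k$, chromatic number at least $(\xi-\eps)^n$ and $(1/\eps)^{O(kn)}$ vertices. We also show that the number of vertices is optimal up to the absolute constant in the exponent.
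\end{abstract}

\section{Introduction}
\subsection{History and related problems}

A finite graph $G=(V,E)$ with $V\subset\R^n$ is a \textit{distance graph} if all its edges have the same Euclidean length $a>0$. It is a \textit{complete} (or faithful, or induced) distance graph if every two vertices at distance $a$ are adjacent. By scaling we may take $a=1$ whenever convenient. We write $\alpha(G)$ for the independence number, so that $\chi(G)\ge|V|/\alpha(G)$.

The largest chromatic number of a distance graph in $\R^n$ equals $\chi(\R^n)$, the least number of colors in a coloring of the space without a monochromatic pair at distance one. Put
$$\xi=\liminf_{n\to\infty}\chi(\R^n)^{1/n}.$$
P. Frankl and R. Wilson \cite{FW} proved that $\xi>1$. For a long time the best bounds were $1.239\le\xi\le3$, due to A. Raigorodskii \cite{Rai} and to D. Larman and C. Rogers \cite{LR}. Recently they were improved to
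$$2\le\xi\le 3\sqrt3/2$$
by J. Davies \cite{Dav1} and I. Hoffman \cite{Hof}, respectively (see also \cite{Dav2}).

P. Erd\H{o}s \cite{Erd} showed that short cycles are not needed for a large chromatic number. A. Kupavskii \cite{Kup} studied this phenomenon for distance graphs. Let $\mathcal{G}(n,k)$ be the family of distance graphs in $\R^n$ with girth greater than $k$, and let
$$\xi_k=\liminf_{n\to\infty}\max_{G\in\mathcal{G}(n,k)}\chi(G)^{1/n}.$$
He proved that $\xi_k>1$ for every $k$, using graphs with at most $2^n$ vertices, and asked for complete distance graphs with the same property. Explicit bounds, with a base tending to $1$ as $k$ grows, were found by A. Sagdeev and A. Raigorodskii (see \cite{SR}). M. Buci\'c and J. Davies \cite{BD} proved that $\xi_k\ge1.074$ for all $k$; their probabilistic construction has $2^{O(kn)}$ vertices. Finally, I. Tomon \cite{Tom} showed that for $n\ge 2$ complete distance graphs of any girth attain $\chi(\R^n)$. Hence $\xi_k=\xi\ge2$.

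The last step gives up the control of size that the earlier ones had. The bound $\xi\ge2$ is proved through measurable sets, a finite graph is then obtained by compactness, and Tomon's graph lies in a large Cartesian power of that graph. Even without a girth condition, the bounds known to us that come from graphs of exponential size have a base below $2$; see \cite{AKKR} for the latest of them. To take size into account, for $K>1$ we define
$$\xi_k(K)=\liminf_{n\to\infty}\ \max\bigl\{\chi(G)^{1/n}:\ G\in\mathcal{G}(n,k),\ |V(G)|\le K^n\bigr\}.$$
In this notation the proof in \cite{Kup} gives $\xi_k(2)>1$.

\subsection{Main result}

We show that the best possible base is approached by graphs of exponential size.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For every $\eps\in(0,1/2)$, every $n\ge n_0(\eps)$ and every $k\ge3$ there is a complete distance graph $G=(V,E)$ in $\R^n$ with girth greater than $k$ such that
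$$|V|\le(1/\eps)^{Ckn}\qquad\text{and}\qquad\chi(G)\ge\frac{|V|}{\alpha(G)}\ge(\xi-\eps)^n .$$
\end{thm}

In particular, the chromatic number is at least $(2-\eps)^n$, and any improved lower bound for $\xi$ carries over. Since $n_0$ does not depend on $k$, the girth may grow with the dimension.

One might hope to get $(\xi-o(1))^n$ with $2^{O(kn)}$ vertices. This is impossible, and the dependence on each of $\eps$, $k$ and $n$ in Theorem \ref{main} is the right one.

\begin{thm}\label{upper}
There is an absolute constant $b$ such that $\xi_k(K)\le\xi-K^{-b/k}$ for all $k\ge3$ and $K\ge2^k$.
\end{thm}

Thus, for small $\eps$ and infinitely many $n$, every graph in $\mathcal{G}(n,k)$ with chromatic number at least $(\xi-\eps)^n$ has more than $(1/\eps)^{kn/(2b)}$ vertices, whether it is complete or not.

\begin{rem}\label{deg}
A graph with girth greater than $k\ge 3$ and minimum degree at least $D+1$ has more than $D^{\lfloor k/2\rfloor}\ge D^{k/3}$ vertices. So the vertices of a graph in $\mathcal{G}(n,k)$ with at most $K^n$ vertices can be ordered so that each has at most $2K^{3n/k}$ earlier neighbors.
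\end{rem}

Together, the two theorems describe $\xi_k(K)$ in the whole range of parameters.

\begin{cor}
There is a constant $K_0$ such that for all $k\ge3$, with absolute implied constants,
$$\xi-\xi_k(K)=K^{-\Theta(1/k)}\ \text{ if }K\ge K_0^k,\qquad \ln\xi_k(K)=\Theta\Bigl(\frac{\ln K}{k}\Bigr)\ \text{ if }1<K\le K_0^k .$$
\end{cor}
\begin{proof}
Take $C\ge1$ and $K_0=10^C$. The first relation is Theorem \ref{main} with $\eps=K^{-1/(Ck)}$ together with Theorem \ref{upper}. In the second, the upper bound follows from Remark \ref{deg}. For the lower bound, which also follows from \cite{BD}, apply Theorem \ref{main} with $\eps=0.1$ in dimension $\lfloor n\ln K/(k\ln K_0)\rfloor$.
\end{proof}

The main step towards Theorem \ref{main} does not involve girth. It says that the integer points of a ball already detect the growth rate of $\chi(\R^n)$.

\begin{thm}\label{ball}
For every $\eps\in(0,1/2)$ there is a positive integer $Q\le(1/\eps)^{O(1)}$ such that for all large $n$ the complete distance graph $H$ with vertex set $W=\{x\in\Z^n:|x|\le Q\sqrt n/\eps\}$ and edge length $Q\sqrt n$ satisfies
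$$|W|\le(9Q/\eps)^n\qquad\text{and}\qquad |W|/\alpha(H)\ge(e^{-4\eps}\xi)^n.$$
\end{thm}

The proof does not need the value of $\xi$, and it does not determine it. It turns a large independent set of $H$ into a coloring of a space of slightly smaller dimension. This loss of dimension is harmless for a lower limit, but it leaves the following question open.

\begin{prb}
Is Theorem \ref{main} true with $\chi(\R^n)^{1/n}$ in place of $\xi$?
\end{prb}

The answer is positive if $\chi(\R^n)^{1/n}$ has a limit, which is an old question of Erd\H{o}s (see \cite{Dav2}). Also, the graph in Theorem \ref{ball} is explicit, but we remove the short cycles at random.

\begin{prb}
Find explicit graphs with the parameters of Theorem \ref{main}.
\end{prb}

Theorems \ref{ball} and \ref{main} are proved in Section \ref{sec2}, and Theorem \ref{upper} in Section \ref{sec3}.

\section{Proof of Theorem \ref{main}}\label{sec2}
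\subsection{Preliminaries}

We write $[q]=\{0,\ldots,q-1\}$ and $\D(P)=\{|x-y|^2:x,y\in P\}$. A \textit{$d$-run of length $\ell$} is a set of $\ell$ consecutive multiples of $d$. A point $z$ \textit{sees} a set of numbers in $P$ if each of these numbers equals $|z-z'|^2$ for some $z'\in P$. A subset of $\R^n$ or $\Z^n$ is \textit{periodic} if it is invariant under $L\Z^n$ for some $L>0$. Its density in $\R^n$ or $\Z^n$ is denoted by $\dens$.

We use the two-family theorem of P. Frankl and V. R\"odl \cite{FR} in the following form.

\begin{thm}\label{FRthm}
There is $\delta>0$ such that for all large $h$ the following holds. If $\mathcal{A},\mathcal{B}\subset\{0,1\}^h$ and $|\mathcal{A}||\mathcal{B}|\ge(4-\delta)^h$, then the scalar product $\langle\omega,\omega'\rangle$, where $\omega\in\mathcal{A}$ and $\omega'\in\mathcal{B}$, takes every integer value in $[h/8,3h/8]$.
\end{thm}

We also need two classical facts. By Jacobi's theorem, the number $r_4(m)$ of points $y\in\Z^4$ with $|y|^2=m\ge1$ is at most $8\sigma(m)$, where $\sigma$ is the sum of divisors, with equality for odd $m$. By Jarn\'ik's theorem \cite{Jar}, an ellipse of diameter at most $R$, $R\ge1$, passes through $O(R^{2/3})$ integer points.

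For $0<\eta<1/2$ let $\mu(n,\eta)$ be the supremum of the densities of periodic measurable sets in $\R^n$ in which no distance belongs to $[1-\eta,1+\eta]$. Put
$$\theta=\inf_{0<\eta<1/2}\ \liminf_{n\to\infty}\mu(n,\eta)^{-1/n}.$$
Thus $\mu(n,\eta)\le\theta^{-n}e^{o(n)}$ for each fixed $\eta$. We will see that $\theta=\xi$. One inequality is the usual covering argument (cf.\ \cite{LR,Dav2}).

\begin{lem}\label{cover}
We have $\xi\le\theta\le6$.
\end{lem}
\begin{proof}
Take a maximal $2$-separated set on a large torus and place a ball of radius $1/3$ at each of its points. This shows that $\mu(n,1/4)\ge6^{-n}$.

Now fix $\eta$ and take an admissible set of density at least $\mu/2$, where $\mu=\mu(n,\eta)$. It has at least this density in some cube of side $n$. Repeating that part with period $n+2$, we get an admissible set $A$ of density at least $\mu/15$. Choose an $\eta/2$-net $Y$ of the torus $\R^n/(n+2)\Z^n$ with $\ln|Y|=O_\eta(n\ln n)$. With positive probability, $\lfloor15\mu^{-1}\ln|Y|\rfloor+1$ random translates of $A$ cover $Y$. Color each point of $\R^n$ by a translate that contains a nearest point of the lifted net. This coloring is proper, so $\chi(\R^n)\le e^{o(n)}/\mu(n,\eta)$.
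\end{proof}

\begin{lem}\label{round}
Let $s,Q$ and $n'\le n$ be positive integers, and let $B\subset\Z^{n'}$ be periodic. Suppose that some interval of length $8sQn$ inside $[0,Q^2n]$ contains no element of $\D(B)$ divisible by $s^2$. Then $\dens B\le\mu(n',s/Q)$.
\end{lem}
\begin{proof}
Let $B'$ be the part of $B$ in a coset of $s\Z^{n'}$ where $B$ is densest. All elements of $\D(B')$ are divisible by $s^2$. So the distances in $B'$, including $0$, avoid an interval $[r-2s\sqrt n,r+2s\sqrt n]$ with $r\le Q\sqrt n$. The set $B'+[0,s)^{n'}$ has density at least $\dens B$ and avoids the distances in $[r-s\sqrt n,r+s\sqrt n]$. It remains to scale it by $1/r$.
\end{proof}

\subsection{Distances in dense subsets of a grid}

The sets that we will meet are too sparse for Theorem \ref{FRthm} to apply directly, and they may miss any prescribed distance. Still, they determine a long run of squared distances.

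\begin{lem}\label{run}
There are integers $q,d\ge2$ and $c>0$ such that for all large $m$ and every $P\subset[q]^m$ with $|P|\ge e^{-14m}q^m$, the set $\D(P)$ contains a $d$-run of length at least $cm$.
\end{lem}
\begin{proof}
Put $q_0=\lceil e^{2000}\rceil$, $D=2(q_0!)^2$, $q=D\cdot\lfloor e^{56}\rfloor!$ and $d=Dq^2$.

\textit{Step 1: divisibility.} Among all divisors $r$ of $q$ and all residue classes modulo $r$ in $[q]^m$, choose one that maximizes $\rho r^{-m/4}$, where $\rho$ is the relative density of $P$ in the class. Comparing with $r=1$, we get $\rho\ge e^{-14m}$ and $r\le e^{56}$, so $rD$ divides $q$. Translate this part of $P$ and divide it by $r$. We obtain a set $P'\subset[q']^m$ of density $\rho$, where $q'=q/r$. By maximality, for every $u\mid D$ each residue class modulo $u$ contains at most $u^{-3m/4}|P'|$ points of $P'$. Let $P''\subset P'$ consist of at least half of the points, all with the same parity of $|x|^2$.

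We claim that if $X,Y\subset P''$ both have size at least $2^{-m/5}|P'|$, then
\begin{equation}\label{div}
\bigl|\{(x,y)\in X\times Y:\ D\text{ divides }|x-y|^2\}\bigr|\ge|X||Y|/D.
\end{equation}
Write $\mathbf{e}(t)=e^{2\pi it}$. The left-hand side equals $D^{-1}\sum_{j\in[D]}S_j$, where $S_j=\sum_{X\times Y}\mathbf{e}(j|x-y|^2/D)$. We have $S_0=S_{D/2}=|X||Y|$. For any other $j$ write $2j/D=a/u$ in lowest terms, so that $u\ge2$ and $u\mid D$. Then
$$S_j=\sum_{v,v'\in(\Z/u\Z)^m}f_X(v)f_Y(v')\,\mathbf{e}(-a\langle v,v'\rangle/u),\qquad f_X(v)=\sum_{x\in X,\ x\equiv v}\mathbf{e}(j|x|^2/D).$$
The matrix of this bilinear form has norm $u^{m/2}$. Moreover, $\|f_X\|_2^2\le|X|u^{-3m/4}|P'|\le u^{-3m/4}2^{m/5}|X|^2$, and similarly for $Y$. Hence $|S_j|\le2^{-m/20}|X||Y|$, which proves (\ref{div}).

\textit{Step 2: cubes.} For a set $I$ of coordinates, an \textit{$I$-cube} is a family of points $x(\omega)$, $\omega\in\{0,1\}^I$, such that $x(\omega)_i=a_i+t_i\omega_i$ for $i\in I$, where $1\le t_i<q_0$. The other coordinates may depend on $\omega$ in any way. Call $(I,(a_i,t_i)_{i\in I})$ the \textit{pattern} of the cube.

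The following is a form of Natarajan's lemma (see \cite{HL}): the cubes in a set $S\subset[q_0]^T$ have at least $|S|$ different patterns. Indeed, use induction on $|T|$ and split $S$ into layers by the last coordinate; a pattern that occurs in $j\ge1$ layers gives $1+\binom j2\ge j$ patterns for $S$. Consequently, if $|S|\ge2^{|T|}q_0^{2s'}$, then $S$ contains an $I$-cube with $|I|=s'$.

Put $s=\lfloor m/200\rfloor$, so that $q_0^{2s}\ge e^{16m}$. Suppose that $S\subset[q']^m$ has density at least $e^{-15m}$, and let $T$ be a set of at least $2s'+2s$ coordinates. By averaging, some translate of $[q_0]^T$ contains at least $e^{-15m}q_0^{|T|}\ge2^mq_0^{2s'}$ points of $S$. So $S$ contains an $I$-cube with $I\subset T$ and $|I|=s'$ whose points agree outside $T$.

Apply this repeatedly to the uncovered part of $P''$, with $s'=4s$ and with $T$ the set of all coordinates. We cover at least half of $P''$ by disjoint cubes. There are $\binom m{4s}\le2^{m/6}$ possible index sets, so for one of them, $I$, the union $X$ of the chosen $I$-cubes has at least $2^{-m/5}|P'|$ points. Now start again with $T=I$ and $s'=s$. We get a set $Y$ containing at least half of $P''$. It is a disjoint union of $I'$-cubes, for various $I'\subset I$ of size $s$, and each of these cubes is constant outside $I$.

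\textit{Step 3: rectangles.} Consider a cube $x(\omega)$ of $X$ and an $I'$-cube $y(\omega')$ of $Y$, with sides $t_i$ and $t_i'$. Choose $I''\subset I'$ of size $h=\lfloor s/q_0^2\rfloor$ on which $t_it_i'$ has a constant value $\tau$. Note that $2\tau\mid D$. Fix the bits of $\omega$ and $\omega'$ outside $I''$ in any way. Then $y$ is constant outside $I$ and $x$ is constant on $I\setminus I''$. Therefore, as a function of the remaining bits,
$$|x-y|^2=f(\omega)+g(\omega')-2\tau\langle\omega,\omega'\rangle,\qquad\omega,\omega'\in\{0,1\}^{I''},$$
where $f$ and $g$ each take $O(m)$ integer values. Fixing these values splits the $4^h$ pairs into $O(m^2)$ rectangles $\mathcal{A}\times\mathcal{B}$.

In this way all of $X\times Y$ is split into rectangles. Those with fewer than $4^h/m^3$ elements cover an $O(1/m)$ fraction of the pairs. By (\ref{div}), some rectangle with at least $4^h/m^3$ elements contains a pair with $D\mid|x-y|^2$. On this rectangle the constant $f+g$ is divisible by $2\tau$. By Theorem \ref{FRthm}, $\D(P')$ contains a $2\tau$-run of length at least $h/4-1$. So $\D(P)$ contains a $2\tau r^2$-run of the same length. Since $2\tau r^2\mid d$, the lemma follows.
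\end{proof}

From now on $q$ and $d$ are the constants of Lemma \ref{run}. We need the run to be seen from a single point, and to grow with the size of the grid while its step stays the same. To this end we add distances from two blocks of coordinates, as in the concatenation argument of \cite{KSZ}.

\begin{lem}\label{pinned}
There is $c_1>0$ such that for every integer $t\ge1$ and all even $m\ge m_0(t)$ the following holds. If $P\subset[qt]^m$ and $|P|\ge e^{-6m}(qt)^m$, then some point of $P$ sees in $P$ a $d$-run of length at least $c_1t^2m$.
\end{lem}
\begin{proof}
Let $m=2h$ and $\ell=\lfloor ch/2\rfloor$. Cut the nonnegative multiples of $d$ into consecutive runs of length $\ell$, and call those that meet $[0,q^2h]$ \textit{standard}. Their number is at most an absolute constant $J_0$.

In any set $S\subset[q]^h$, fewer than $e^{-13h}q^h$ points see no standard run in $S$. Otherwise choose for each such point an unseen element of every standard run. At least $\ell^{-J_0}e^{-13h}q^h\ge e^{-14h}q^h$ points make the same choices. The squared distances between these points contain no standard run, and hence no $d$-run of length $2\ell$. This contradicts Lemma \ref{run}.

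Tile $[qt]^{2h}$ by translates of $[q]^h\times\{0\}$. As $P$ has density at least $e^{-12h}$, at least half of its points see a standard run in their own tile. So there are a standard run $R_1$ and a set $P_1\subset P$ of density at least $e^{-13h}$ whose points all see $R_1$ in $P$ by changing the first $h$ coordinates only. Next, tile $[qt]^{2h}$ by translates of $\{0\}\times t[q]^h$ and take a tile where $P_1$ is densest. Some point $z\in P_1$ sees $t^2R_2$ in $P_1$ by changing the last $h$ coordinates only, where $R_2$ is a standard run. Making the two moves in succession, $z$ sees $R_1+t^2R_2$ in $P$. If $\ell\ge t^2$, this is a $d$-run of length at least $t^2\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{ball}}

The next lemma is the core of the argument. If the points of a set see a run inside one block of coordinates, then the slices of the set along that block avoid a whole interval of distances, so their density is at most $\theta^{-n}$ up to the loss in dimension. This remains true after we thicken the set in a second block, half as large. Hence a set of density at least $\theta^{-n}$ gains little from the thickening, which means that it was already locally dense in the second block. Then Lemma \ref{pinned} applies to the second block, and we repeat. Each step halves the number of lost coordinates and changes the scale by a constant factor.

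\begin{lem}\label{lattice}
For every $\eps\in(0,1/2)$ there is a positive integer $Q\le(1/\eps)^{O(1)}$ such that for all large $n$ every periodic set $A\subset\Z^n$ with $Q^2n\notin\D(A)$ has density at most $e^{\eps n}\theta^{-n}$.
\end{lem}
\begin{proof}
Fix an integer $R\ge1$ with $R^2\ge2q^2/c_1$, and put
$$J=\lceil\log_2(3/\eps)\rceil,\qquad s=d^J,\qquad T=\lceil2^{J+6}qR^J/c_1\rceil,\qquad Q=qsTR^J,\qquad M=Q^2n.$$
Then $Q=2^{O(J)}=(1/\eps)^{O(1)}$. For $0\le i\le J$ put
$$t_i=T(Rd)^{J-i},\qquad\lambda_i=d^it_i=sTR^{J-i},\qquad m_i=2\lfloor2^{-i-2}n\rfloor,$$
and choose disjoint sets of coordinates $E_0,\ldots,E_J$ with $|E_i|=m_i$. Tile $\Z^{E_i}$ periodically by translates of $d^i[qt_i]^{E_i}$. An \textit{$i$-cell} is the product of one such tile and one point in the remaining coordinates. Squared distances inside an $i$-cell are multiples of $d^{2i}$ and do not exceed $q^2\lambda_i^2m_i\le M/2$. Below, $\eps$ is fixed and $n\to\infty$.

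We may assume that $\dens A\ge\theta^{-n}$. We construct periodic sets $A=A_0\supset A_1\supset\ldots\supset A_J$ such that
\begin{equation}\label{ind}
\dens A_i\ge e^{-o(n)}\dens A,\qquad\dens U_i\le\theta^{-n}e^{5.5m_i},
\end{equation}
where $U_i$ is the union of the $i$-cells that meet $A_i$. For $i=0$ this is trivial, because $\theta\le6$ gives $\theta^{-n}e^{5.5m_0}\ge1$.

Suppose that (\ref{ind}) holds for some $i<J$. Then $\dens A_i\ge2e^{-6m_i}\dens U_i$. Call a point of $A_i$ \textit{good} if it sees a $d^{2i+1}$-run of length at least $c_1t_i^2m_i$ among the points of $A_i$ in its own $i$-cell. By Lemma \ref{pinned}, the points of $A_i$ that are not good occupy less than an $e^{-6m_i}$ fraction of each $i$-cell. So at least half of $A_i$ is good. There are $O(n)$ choices for the first term of the run. We thus obtain a periodic set $A_{i+1}\subset A_i$ of density at least $e^{-o(n)}\dens A$ and an interval
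$$[a,a+\ell]\subset[0,M/2],\qquad\ell=c_1\lambda_i^2m_i,$$
such that each point of $A_{i+1}$ sees in $A$ all multiples of $d^{2i+1}$ from this interval by changing the coordinates in $E_i$ only.

Fix the coordinates in $E_i\cup E_{i+1}$ in any way, and let $B\subset\Z^{n'}$ be the corresponding slice of $U_{i+1}$. Here $n'=n-m_i-m_{i+1}\ge n/4$. Take $x,x'\in B$, possibly equal. By the definition of $U_{i+1}$ there are points $(x,u,v)$ and $(x',u,v')$ in $A_{i+1}$, where $u\in\Z^{E_i}$ and $v,v'$ lie in the same tile of $\Z^{E_{i+1}}$. So $|v-v'|^2$ is a multiple of $d^{2i+2}$, and $|v-v'|^2\le q^2\lambda_i^2m_i/R^2\le\ell/2$.

Suppose that $|x-x'|^2$ is a multiple of $s^2$ lying in $[M-a-\ell,M-a-\ell/2]$. Then $M-|x-x'|^2-|v-v'|^2$ is a multiple of $d^{2i+1}$ lying in $[a,a+\ell]$. Hence it equals $|u'-u|^2$ for some point $(x,u',v)\in A$. This point is at squared distance $M$ from $(x',u,v')\in A$, which is impossible.

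So $\D(B)$ has no multiple of $s^2$ in a subinterval of $[0,M]$ of length
$$\ell/2\ge c_1s^2T^22^{-J-3}n\ge8sQn.$$
By Lemmas \ref{round} and \ref{cover},
$$\dens B\le\mu(n',s/Q)\le\theta^{-n'}e^{o(n)}\le\theta^{-n}6^{3m_{i+1}}e^{o(n)}\le\theta^{-n}e^{5.5m_{i+1}},$$
as $3\ln6<5.5$. Averaging over the slices gives (\ref{ind}) for $i+1$.

Finally, $A_J\subset U_J$, so (\ref{ind}) yields $\dens A\le\theta^{-n}e^{6m_J}\le\theta^{-n}e^{\eps n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
Take $Q$ from Lemma \ref{lattice} and put $\rho=Q\sqrt n/\eps$. Let $W^+$ be the set of integer points of norm at most $(1+\eps)\rho$. We compare the numbers of integer points with volumes of balls, using that a unit cube has radius $\sqrt n/2\le\eps\rho/2$:
$$|W|\le\bigl(2\rho\sqrt{2\pi e/n}\bigr)^n\le(9Q/\eps)^n,\qquad\frac{|W^+|}{|W|}\le\Bigl(\frac{1+3\eps/2}{1-\eps/2}\Bigr)^n\le e^{3\eps n}.$$

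Let $B\subset W$ be independent in $H$. Take an integer $L>4\rho$ and label the classes of $\Z^n/L\Z^n$ by a random ordering. For $x\in\Z^n$ let $c(x)$ be the point of $x+W^+$ with the smallest label, and let $A=\{x:x-c(x)\in B\}$. This periodic set has expected density $|B|/|W^+|$. Suppose that $x,x'\in A$ are at distance $Q\sqrt n=\eps\rho$. Then both $c(x)$ and $c(x')$ belong to both $x+W^+$ and $x'+W^+$, so $c(x)=c(x')$. This contradicts the independence of $B$. By Lemma \ref{lattice}, $|B|\le e^{\eps n}\theta^{-n}|W^+|$, and therefore $|W|/\alpha(H)\ge(e^{-4\eps}\theta)^n$. It remains to use $\theta\ge\xi$.
\end{proof}

Since $\chi(\R^n)\ge|W|/\alpha(H)$ and $\eps$ is arbitrary, we have also proved that
\begin{equation}\label{equal}
\theta=\xi.
\end{equation}

\subsection{Removing short cycles}

Like Tomon \cite{Tom}, we take a random set of vertices in a graph with many copies of $H$, and control its independent sets by the method of D. Kleitman and K. Winston \cite{KW}. In place of a Cartesian power we use a much smaller graph, obtained by rotating one direction of $H$ inside four extra dimensions.

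\begin{lem}\label{girth}
Let $H$ be a complete distance graph on a nonempty set $W\subset\Z^n$ with edge length $\sqrt M$, $M\in\mathbb{N}$. Let $w$ be an integer, larger than a suitable absolute constant, such that $|W|\le w$ and $\|x\|_1\le w$ for all $x\in W$. Then for every $k\ge3$ there is a complete distance graph $G=(V,E)$ in $\R^{n+4}$ with girth greater than $k$ such that
$$|V|\le w^{210k}\qquad\text{and}\qquad\alpha(G)/|V|\le128\,\alpha(H)/|W|.$$
\end{lem}
\begin{proof}
For a random $a\in\{1,\ldots,w^2\}^n$, the function $\varphi(x)=\langle a,x\rangle$ is injective on $W$ with positive probability. Fix such an $a$, and note that $|\varphi|\le w^3$ on $W$. Choose an irrational $\lambda\in(0,|a|^{-2})$ and an invertible linear map $S$ with $|Sx|^2=|x|^2-\lambda\varphi(x)^2$. Take a prime $p\in[w^{102k},2w^{102k}]$ and put $L=\lceil100w^3\sqrt p\rceil$.

Embed $W\times[L]^4$ in $\R^{n+4}$ by $(x,y)\mapsto(Sx,\sqrt{\lambda/p}\,y)$, and let $\Gamma$ be the complete distance graph on the image with edge length $\sqrt M$. It has $N=|W|L^4\le w^{210k}$ vertices. Since $\lambda$ is irrational, $(x,y)$ and $(x',y')$ are adjacent if and only if
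$$|x-x'|^2=M\qquad\text{and}\qquad|y-y'|^2=p\,\varphi(x-x')^2.$$
In particular, adjacent vertices have $y\ne y'$. We need three properties of $\Gamma$.

(i) \textit{All degrees are at most $\Delta=w^{14}p$.} Indeed, $r_4(pj^2)\le8(p+1)j^4\le256w^{12}p$ for $1\le j\le2w^3$.

(ii) \textit{For each $l\ge3$ there are at most $N\Delta^{l-2}w^7p^{5/6}$ cycles of length $l$.} Consider a common neighbor $(x'',y'')$ of two vertices with $y\ne y'$. For fixed $x''$, the point $y''$ lies on two spheres with distinct centers and radii at most $R=2w^3\sqrt p$, hence on a sphere in a hyperplane of $\R^4$. Delete a coordinate so that the projection is injective on this hyperplane, and then fix one more coordinate. We get at most $2R+1$ ellipses, so Jarn\'ik's theorem leaves $O(R^{5/3})$ choices for $y''$. Thus the two vertices have $O(w^6p^{5/6})$ common neighbors.

It follows that there are $O(N\Delta^{l-2}w^6p^{5/6})$ cycles $v_1\ldots v_l$ in which $v_1$ and $v_{l-1}$ have different $y$-components. In any other cycle $l\ge4$, and there are at most $w$ choices for $v_{l-1}$ once $v_1$ is given. So there are at most $N\Delta^{l-2}w$ of these.

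(iii) \textit{Put $\beta=4\alpha(H)/|W|$. In every set $U$ of at least $\beta N$ vertices, some vertex has at least $p$ neighbors in $U$.} Fix $e\in\Z^4$ with $|e|^2=p$. The sets $\{(x,y_0+\varphi(x)e):x\in W\}$, $y_0\in\Z^4$, are copies of $H$ that partition $W\times\Z^4$. At most $(L+2w^3\sqrt p)^4\le2L^4$ of them meet $W\times[L]^4$. Any $u$ vertices of one copy span at least $u-\alpha(H)$ edges. So $U$ spans at least $|U|-2\alpha(H)L^4\ge|U|/2$ edges inside these copies. The $8(p+1)$ choices of $e$ give disjoint sets of edges, and (iii) follows.

Now select each vertex independently with probability $\rho=w^2/p$. By (ii), the expected number of selected cycles of length at most $k$ does not exceed
$$\rho N\cdot k\,w^{16(k-2)}w^9p^{-1/6}\le\rho N/100.$$
So with probability at least $3/4$ we select at least $\rho N/2$ vertices and at most $\rho N/4$ such cycles.

Let $I$ be independent in $\Gamma$. Start with $U=V(\Gamma)$ and $T=\emptyset$. While $|U|\ge\beta N$, take a vertex $v$ of largest degree in $\Gamma[U]$, breaking ties in a fixed order. If $v\notin I$, delete $v$ from $U$. If $v\in I$, add $v$ to $T$ and delete it from $U$ together with its neighbors. By (iii), at the end $|T|\le t:=N/p$. The final set $U$ is determined by $T$, is disjoint from $T$, contains $I\setminus T$, and has fewer than $\beta N$ elements.

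Put $u=\lceil6\beta\rho N\rceil$. As $\beta\ge4/w$ and $\rho N=w^2t$, we have $u\ge24wt$. If an independent set of size at least $t+u$ is selected, then its set $T$ and some $u$ vertices of the corresponding set $U$ are selected. The probability of this is at most
$$\sum_{j\le t}\binom Nj\rho^j\cdot\Bigl(\frac{e\beta\rho N}{u}\Bigr)^u\le(ew^2)^t\,2^{-u}<\frac14,$$
where $e$ now denotes the base of the natural logarithm. Fix an outcome in which all the desired events hold, and delete one vertex from each selected cycle of length at most $k$. The remaining induced subgraph $G$ has at least $\rho N/4$ vertices, and $\alpha(G)\le t+u\le8\beta\rho N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{ball} in dimension $n-4$ with $\eps'=\eps/30$, and then Lemma \ref{girth} with $w=\lceil(9Q/\eps')^n\rceil=(1/\eps)^{O(n)}$. We get a complete distance graph in $\R^n$ with girth greater than $k$ and $(1/\eps)^{O(kn)}$ vertices. Since $\xi\le6$, we have $e^{-4\eps'}\xi\ge\xi-0.8\eps$. Hence for $n\ge n_0(\eps)$
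$$|V|/\alpha(G)\ge(\xi-0.8\eps)^{n-4}/128\ge(\xi-\eps)^n.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec3}

We take a nearly optimal set without unit distances and blur it. This increases its density by an exponential factor, while creating too few unit distances to matter for a sparse graph.

\subsection{Distances close to one}

Let $n=2\nu+2\ge4$ be even. Let $A\subset\R^n$ be a periodic measurable set of density $\delta>0$ that avoids all distances in a neighborhood of $1$. Let $x$ be uniform on the period torus and let $u$ be an independent uniform unit vector. Put
$$F(r)=\delta^{-1}\,\mathrm{P}(x\in A,\ x+ru\in A)\in[0,1].$$
The idea of exploiting the vanishing of $F$ on a whole interval through its Bessel expansion is due to Davies \cite{Dav1}.

\begin{lem}\label{near}
For all $r>0$ we have $F(r)\le|1-r^{-2}|^\nu$.
\end{lem}
\begin{proof}
Expanding the indicator of $A$ in a Fourier series, we get
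\begin{equation}\label{four}
F(r)=\sum_\omega c_\omega\,\Omega(|\omega|r),\qquad c_\omega\ge0,\quad\sum_\omega c_\omega=1,
\end{equation}
where $\Omega(|\omega|)=\mathrm{E}\,e^{i\langle\omega,u\rangle}$, that is, $\Omega(y)=\nu!\sum_{j\ge0}(-y^2/4)^j/(j!\,(j+\nu)!)$. The $\nu$-th derivative of $z^\nu\Omega(a\sqrt z)$ with respect to $z$ equals $\nu!\,J_0(a\sqrt z)$, and the lower derivatives vanish at $0$. The Bessel function $J_0$ is bounded by $1$ in absolute value. So we may differentiate term by term, and $z^\nu F(\sqrt z)$ has a continuous $\nu$-th derivative bounded by $\nu!$. This function vanishes near $z=1$, so Taylor's formula gives $z^\nu F(\sqrt z)\le|z-1|^\nu$.
\end{proof}

Let $g$ be a centered Gaussian vector with covariance matrix $n^{-1}I$, and put $\Psi(t)=\mathrm{E}\,F(\sqrt t\,|g|)$. By Lemma \ref{near}, for large $n$
$$\Psi(1)\le2^{-\nu}+\mathrm{P}\bigl(|g|^2\notin[2/3,2]\bigr)\le e^{-\gamma n},$$
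where $\gamma\in(0,1/2)$ is an absolute constant. By (\ref{four}) we have $\Psi(t)=\sum c_\omega e^{-t|\omega|^2/(2n)}$, so Jensen's inequality gives
\begin{equation}\label{gain}
\Psi(t)\le\Psi(1)^t\le e^{-\gamma tn}\qquad(0<t\le1).
\end{equation}

\subsection{Coloring a sparse distance graph}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $\Lambda=K^{1/k}\ge2$ and $t=\Lambda^{-60}$. Passing to a densest hyperplane section shows that $\mu(n-1,\eta)\ge\mu(n,\eta)$. So, by (\ref{equal}), for infinitely many even $n$ there is a set $A$ as above with
$$\delta\ge\xi^{-n}e^{-\gamma tn/2}.$$
Take such an $n$, sufficiently large, and define
$$f(y)=\mathrm{P}\bigl(y+\sqrt{t/2}\,g\in A\bigr),\qquad\tau=2e^{-\gamma tn},\qquad\phi=\min(f/\tau,1).$$
We have $\mathrm{E}f(x)=\delta$, and $\mathrm{E}f(x)^2=\delta\Psi(t)\le\delta\tau/2$ by (\ref{gain}). Since $\phi\ge f/\tau-f^2/\tau^2$,
\begin{equation}\label{vert}
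\mathrm{E}\,\phi(x)\ge\delta/(2\tau).
\end{equation}
On the other hand, $\mathrm{E}f(x)f(x+u)=\delta\,\mathrm{E}F(|u+\sqrt t\,g|)$. If $|g|\le t^{-1/4}$, then $|u+\sqrt t\,g|$ differs from $1$ by at most $t^{1/4}$, and Lemma \ref{near} bounds $F$ by $(3t^{1/4})^\nu$. Also $\mathrm{E}|g|^n\le2^{n/2}$, so $\mathrm{P}(|g|>t^{-1/4})\le(2t^{1/2})^{n/2}$. Therefore
\begin{equation}\label{edge}
\mathrm{E}\,\phi(x)\phi(x+u)\le\delta\tau^{-2}\bigl((3t^{1/4})^\nu+(2t^{1/2})^{n/2}\bigr)\le\delta\tau^{-2}\Lambda^{-6n}.
\end{equation}

Let $G\in\mathcal{G}(n,k)$ have edge length $1$ and at most $K^n$ vertices. By Remark \ref{deg}, order the vertices so that each has at most $2\Lambda^{3n}$ earlier neighbors. Apply to $G$ a uniformly random orthogonal map followed by the translation by $x$. Then mark each vertex independently, with probability equal to the value of $\phi$ at its position. The marked vertices with no earlier marked neighbor form an independent set. By (\ref{vert}) and (\ref{edge}), every vertex belongs to this set with probability at least
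$$\frac{\delta}{2\tau}-\frac{2\delta\Lambda^{-3n}}{\tau^2}\ge\frac{\delta}{4\tau}.$$
So $\lfloor4\tau\delta^{-1}\ln K^n\rfloor+1$ independent trials cover all vertices with positive probability, and
$$\chi(G)\le1+8n\ln K\cdot\bigl(\xi e^{-\gamma t/2}\bigr)^n.$$
This holds for infinitely many $n$, and $\xi e^{-\gamma t/2}>1$. Hence
$$\xi_k(K)\le\xi e^{-\gamma t/2}\le\xi-\gamma t/4\le\xi-\Lambda^{-b},\qquad\text{where } b=60+\log_2(4/\gamma).\qedhere$$
\end{proof}

\end{document}
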